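\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ball}{\mathbf{B}}

\title{Polynomial stretch with three trees in minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $K_h$-minor-free graphs can be covered by $3$ trees with stretch $h^{O(1)}$, and graphs of treewidth $w$ by $2$ trees with stretch $O(w^2)$. Le, Pham, Than, and Tran~\cite{LPTT26} obtained these numbers of trees with a stretch that is an unspecified function of $h$ or $w$, and the arguments behind their result give at least exponential growth. Polynomial growth is unavoidable in both cases. The main ingredient is a new way to glue colorings along a tree decomposition, with a loss that is linear in the adhesion. It also shows that graphs of treewidth $w$ have Assouad--Nagata dimension at most $1$ with control function $O(w)\cdot r$, which is optimal.
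\end{abstract}

\section{Introduction}

A \emph{tree cover} of a finite metric space $(X,\delta)$ is a family of edge-weighted trees, each containing $X$ among its vertices, in which no distance of $X$ is shortened. Its \emph{size} is the number of trees. It has \emph{stretch} $t$ if any two points $u,v$ are at distance at most $t\cdot\delta(u,v)$ in one of the trees. An edge-weighted graph is covered through its shortest-path metric. Tree covers underlie many distance oracles and routing schemes, where the size governs the cost and the stretch governs the accuracy.

\paragraph{Covers with many trees.} When the size may grow, minor-free graphs have very accurate covers. Stretch $1+\epsilon$ is possible for $K_h$-minor-free graphs with a number of trees that depends on $h$ and $\epsilon$~\cite{CCL+23,CCL+24}. Elkin and Shabat~\cite{ES26} obtain stretch $O(k)$ with $O(h^{1/k}\log^{2+1/k}n)$ trees, where $n$ is the number of vertices.

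\paragraph{Covers with few trees.} For general $n$-point metrics, the case of a fixed size $k$ is now fairly well understood. Bartal, Fandina, and Neiman~\cite{BFN22} gave stretch $\tilde O(n^{1/k})$. Chen, Tan, and Xu~\cite{CTX26} showed that two trees have stretch $\Omega(\sqrt n)$ on the $\sqrt n\times\sqrt n$ toroidal grid. For $k\ge3$, Chen, Huang, Tan, and Xu~\cite{CHTX26} proved the lower bound $\Omega_k(n^{1/(k-1)^2})$, and Petruschka, Petruschka, and Tzalik~\cite{PPT26} matched it up to a constant factor in the exponent.

Le, Pham, Than, and Tran~\cite{LPTT26} showed that the dependence on $n$ disappears in minor-free graphs. Three trees give some stretch $t_h$ for $K_h$-minor-free graphs, and two trees give some stretch $t_w$ for graphs of treewidth $w$. Their constants come from bounds on the Assouad--Nagata dimension due to Liu~\cite{Liu25}; see also Distel~\cite{Dis23} and the earlier work of Bonamy et al.~\cite{BBE+24}. Those bounds are proved by induction on the adhesion of a tree decomposition. Every round of the induction multiplies the bound, so the outcome is at least exponential in $w$ and in $h$. The known lower bounds on $t_w$ and $t_h$ are only polynomial.

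\begin{question}\label{q:main}
Can a fixed number of trees cover every $K_h$-minor-free graph with stretch polynomial in $h$? Can three trees do so?
\end{question}

We know of no earlier positive answer for any fixed number of trees. We answer both parts.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $h\ge2$, every edge-weighted $K_h$-minor-free graph has a tree cover of size $3$ and stretch at most $h^C$. For all $w\ge1$, every edge-weighted graph of treewidth at most $w$ has a tree cover of size $2$ and stretch $O(w^2)$.
\end{theorem}

Both bounds are optimal up to the value of the exponent. Every metric on $h-1$ points is the metric of a $K_h$-minor-free graph, so three trees need stretch $\Omega(h^{1/4})$ by~\cite{CHTX26}. In the same way, \emph{for every fixed $k\geq 3$ the best stretch of $k$ trees is $h^{\Theta_k(1)}$}. The toroidal grid has treewidth $O(\sqrt n)$, so two trees need stretch $\Omega(w)$ by~\cite{CTX26}. This grid excludes $K_8$, so the number three cannot be lowered either. If the excluded minor $H$ is planar, then two trees give stretch $|V(H)|^{O(1)}$, by Theorem~\ref{thm:main} and the polynomial grid theorem~\cite{CT21}.

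We derive Theorem~\ref{thm:main} from the following quantitative form of the dimension bounds of Liu and Distel.

\begin{theorem}\label{thm:control}
Edge-weighted graphs of treewidth at most $w$ have the $1$-dimensional control function $O(w)\cdot r$, and the factor $O(w)$ is best possible. Edge-weighted $K_h$-minor-free graphs have the $2$-dimensional control function $h^{O(1)}\cdot r$, and a factor $\Omega(h^{2/3})$ is necessary.
\end{theorem}

We do not determine the optimal exponents of the stretch. For two trees, a gap remains between $w$ and $w^2$. For three trees, our constant $C$ is very large, because we use the polynomial structure theorem of Gorsky, Seweryn, and Wiederrecht~\cite{GSW25}. That theorem does not by itself answer Question~\ref{q:main}, since the exponential loss described above already occurs for bounded treewidth.

To remove this loss, we color the bags of a tree decomposition from the root down. As in~\cite{BBE+24,Liu25,Dis23}, we protect the vertices of an adhesion set by rings of two alternating colors. The new step replaces the induction on the adhesion. We keep one nested family of rings, add two outer rings whenever we pass to a child, and discard two consecutive rings whenever neither contains a vertex of the current adhesion set. An adhesion set of size $w$ then keeps only $O(w)$ rings alive. A ring together with its interior never grows after it is created, so no error accumulates along the decomposition. The other steps adapt known arguments, which we credit where they are used.

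\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. Graphs are finite and have positive edge lengths, and $\delta$ denotes the shortest-path distance. The graphs to be covered are connected. Auxiliary graphs may be disconnected; the resulting infinite distances affect none of the arguments.

In a metric space $(X,\delta)$, let $\ball[x,r]$ be the closed ball of radius $r$ around $x$, and let $N_r(Y)=\bigcup_{y\in Y}\ball[y,r]$. An \emph{$r$-chain} is a sequence of points in which consecutive points are at distance at most $r$. The \emph{$r$-components} of $Y\subseteq X$ are the maximal subsets of $Y$ in which any two points are joined by an $r$-chain inside $Y$. Diameters are always measured in the ambient metric.

\begin{definition}[Control Function]
A coloring of $Y\subseteq X$ is an \emph{$(r,D)$-coloring} if every $r$-component of every color class has diameter at most $D$. A function $f$ is a \emph{$k$-dimensional control function} of $X$ if, for every $r>0$, there is an $(r,f(r))$-coloring of $X$ with $k+1$ colors.
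\end{definition}

A class of spaces has Assouad--Nagata dimension at most $k$ if its members share a linear $k$-dimensional control function. We pass from control functions to trees by the following result.

\begin{lemma}[Theorem 3.1 in the first version of~\cite{LPTT26}]\label{lm:trees}
A finite metric space with the $k$-dimensional control function $f(r)=cr$ has a tree cover of size $k+1$ and stretch $12(3c+2)^2$.
\end{lemma}

Let $(B_t)$ be a tree decomposition of a graph $G$. Its \emph{adhesion sets} are the sets $B_s\cap B_t$ for adjacent nodes $s,t$, and its \emph{adhesion} is their largest size. The \emph{torso} at $t$ is obtained from $G[B_t]$ by turning each adhesion set at $t$ into a clique. If the tree is rooted, $A_t$ denotes the intersection of $B_t$ with the bag of its parent, and $A_t=\emptyset$ at the root.

\begin{lemma}[Thickening]\label{lm:thick}
Let $(B_t)$ be a tree decomposition of $G$, let $X\subseteq V(G)$, and let $r>0$. Let $F$ be the graph on $X$ that joins all pairs at distance at most $r$ in $G$. Then the sets $B_t^+=X\cap N_r(B_t)$ form a tree decomposition of $F$, and $B_s^+\cap B_t^+\subseteq N_r(B_s\cap B_t)$ for adjacent $s,t$.
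\end{lemma}

\begin{proof}
A ball $\ball[x,r]$ induces a connected subgraph of $G$. Hence the bags that meet it form a subtree, and if it meets two adjacent bags, then it meets their intersection. If $xy\in E(F)$ and $y\in B_t$, then $x,y\in B_t^+$.
\end{proof}

\begin{definition}[Almost-Embeddable Graph]
A graph $\Gamma$ is \emph{$q$-almost-embeddable} if there is a set $A$ of at most $q$ \emph{apices} such that $\Gamma-A=G_0\cup G_1\cup\dots\cup G_p$, where $p\le q$ and:
\begin{enumerate}
\item $G_0$ is embedded in a surface of Euler genus at most $q$, and the \emph{vortices} $G_1,\dots,G_p$ are pairwise disjoint;
\item there are $p$ discs whose interiors avoid $G_0$ and each other, such that the vertices $x_{i,1},\dots,x_{i,n_i}$ of $G_0\cap G_i$ lie in this order on the boundary of the $i$th disc;
\item $G_i$ has a path decomposition $(W_{i,1},\dots,W_{i,n_i})$ of width at most $q$ with $x_{i,j}\in W_{i,j}$ for all $j$.
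\end{enumerate}
\end{definition}

\begin{theorem}[Gorsky, Seweryn, and Wiederrecht~\cite{GSW25}]\label{thm:gsw}
There is $q=h^{O(1)}$ such that every $K_h$-minor-free graph has a tree decomposition of adhesion at most $q$ whose torsos are $q$-almost-embeddable.
\end{theorem}

This is the tree-decomposition form of their statement about clique-sums. The adhesion is polynomial because adhesion sets are cliques in almost-embeddable graphs.

\section{Coloring Construction}

In this section $(X,\delta)$ is a finite metric space. Two points are \emph{neighbors} if their distance is at most $1$. We write $N$ for $N_1$, and \emph{component} means $1$-component. A \emph{cell} is a set of diameter at most $1$, and a set is \emph{$w$-small} if it is a union of at most $w$ cells. The goal of the section is the following theorem.

\begin{theorem}[Gluing]\label{thm:glue}
Let $k\ge2$ and $w\ge1$ be integers. Let $F$ be a graph on $X$ in which adjacent points are neighbors, and let $(B_t)$ be a rooted tree decomposition of $F$. Suppose that, for every node $t$, the set $A_t$ is $w$-small and $B_t\setminus A_t$ has a $(120w,D)$-coloring with $k$ colors. Then $X$ has a $k$-coloring in which every monochromatic connected subgraph of $F$ has $\delta$-diameter at most $D+240w$.
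\end{theorem}

For $Y\subseteq X$, let $\|Y\|$ be the minimum of $\sum_i(\diam Y_i+1)$ over all covers of $Y$ by nonempty sets $Y_i$. This quantity is monotone and subadditive. It satisfies $\|N(Y)\|\le3\|Y\|$, and $\|Y\|\le2w$ if $Y$ is $w$-small. Moreover,
\begin{equation}\label{eq:size}
\diam K+1\le\|Y\|\qquad\text{for every component $K$ of $Y$.}
\end{equation}
To see this, follow a $1$-chain in $K$. Choose a set $Y_i$ containing the current point, skip to the last point of the chain in $Y_i$, take one more step, and repeat. No set $Y_i$ is used twice, which gives~\eqref{eq:size}.

A \emph{label} is a pair consisting of a color in $[k]$ and a \emph{territory}, which is a subset of $X$ of diameter at most $D+240w$. We will give every point a label whose territory contains it, in such a way that
\begin{equation}\label{eq:proper}
\text{points that are adjacent in $F$ and have the same color have the same label.}
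\end{equation}
A monochromatic connected subgraph then lies in one territory, and Theorem~\ref{thm:glue} follows. The next definition describes the information that a node passes to a child.

\begin{definition}[Terrain]
A \emph{terrain} consists of a height function $\varphi:X\to\mathbb Z_{\ge0}$ and a label for each of its terraces. Here a \emph{terrace of level $i\ge1$} is a component of $\{\varphi\ge i\}$, and terraces of different levels are regarded as distinct. We require that:
\begin{enumerate}
\item the heights of neighbors differ by at most $1$;
\item each terrace is contained in the territory of its label;
\item the label of a terrace has color $1$ if its level is odd, and color $2$ if its level is even.
\end{enumerate}
The \emph{support} is $\{\varphi\ge1\}$. A point $x$ of the support \emph{sees} the label of the terrace of level $\varphi(x)$ that contains it. The terrain \emph{fits} a set $S$ of labeled points if $S$ lies in the support and every point of $S$ of color $1$ or $2$ sees its own label.
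\end{definition}

\begin{lemma}[Compression]\label{lm:compress}
Let $S$ be a $w$-small set of labeled points. If some terrain fits $S$, then some terrain whose support $P$ satisfies $\|P\|\le12w$ fits $S$.
\end{lemma}

\begin{proof}
Among the terrains that fit $S$, choose one that minimizes $\sum_x\varphi(x)$. The \emph{children} of a terrace $K$ of level $i$ are the terraces of level $i+1$ contained in $K$. Write $S$ as a union of at most $w$ cells, and let $n(K)$ be the number of these cells that contain a point of $K$ of height exactly $i$. Call $K$ \emph{occupied} if $n(K)>0$. The points of one cell have at most two different heights, and those of the same height $i$ lie in one terrace of level $i$. Therefore
\begin{equation}\label{eq:occ}
\sum_K n(K)\le2w.
\end{equation}

\paragraph{There are at most $4w$ terraces.} By~\eqref{eq:occ}, it suffices to show that every unoccupied terrace has an occupied child. Suppose that a terrace $K$ of level $i$ and all its children are unoccupied. Then every point of $S\cap K$ has height at least $i+2$. Define
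\[
\varphi'=\max\{\varphi-2,\,i-1\}\ \text{ on }K,\qquad \varphi'=\varphi\ \text{ elsewhere}.
\]
If $x\in K$ has a neighbor $y\notin K$, then $\varphi(x)=i$ and $\varphi(y)=i-1$, so $\varphi'(x)=\varphi'(y)$. Hence $\varphi'$ differs by at most $1$ between any two neighbors.

For $j<i$, the terraces of level $j$ are unchanged. For $j\ge i$, the terraces of $\varphi'$ of level $j$ are the old terraces of level $j$ outside $K$ and the old terraces of level $j+2$ inside $K$. All of them keep their labels, which have the right colors because the parity of the level is unchanged. Every point of $S$ stays in the support and sees the same label as before. Since $\varphi'<\varphi$ on $K$, this contradicts minimality.

\paragraph{Every point of the support outside $S$ has a higher neighbor.} Otherwise, lower the height of such a point by $1$. Heights of neighbors still differ by at most $1$. Each new terrace lies in an old terrace of the same level and inherits its label. The new terrain fits $S$, again contradicting minimality.

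\paragraph{The support is small.} By the previous paragraph, a terrace $K$ is covered by $n(K)$ cells together with the sets $N(K')$, where $K'$ ranges over its children. Put $s(K)=\diam K+1$. By~\eqref{eq:size},
\[
s(K)\le2n(K)+\sum_{K'\text{ child of }K}\bigl(s(K')+2\bigr).
\]
Sum this inequality over all terraces and cancel the terms $s(K')$ of level at least $2$. We obtain
\[
\|P\|\le\sum_{K\text{ of level }1}s(K)\le2\cdot2w+2\cdot4w=12w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
We process the nodes from the root down. When we reach $t$, the points of $A_t$ are already labeled, the points of $Y=B_t\setminus A_t$ are not, and we maintain the invariant that \emph{some terrain fits $A_t$}. At the root, take $\varphi=0$. By Lemma~\ref{lm:compress}, we may choose the terrain $\varphi$ for $A_t$ so that its support $P$ has $\|P\|\le12w$.

\paragraph{Labeling the bag.} Take the given coloring of $Y$, and call the $120w$-components of its color classes \emph{clusters}. Distinct clusters of the same color are more than $120w$ apart. For a cluster $R$, let $\ell(R)$ be the label with the color of $R$ and with territory $N_{120w}(R)$.

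Every component $Q$ of $N(P)$ has diameter less than $36w$, by~\eqref{eq:size}. So at most one cluster $R$ of color $2$ is within distance $1$ of $Q$. If there is one, put $\ell(Q)=\ell(R)$. Otherwise let $\ell(Q)$ be the label with color $2$ and territory $Q$. In both cases the territory contains $Q$. Now label each $x\in Y$ as follows.
\begin{enumerate}
\item[(a)] If $x\in P$, it receives the label that it sees.
\item[(b)] If $x\in N(P)\setminus P$, it receives $\ell(Q)$, where $Q$ is its component in $N(P)$.
\item[(c)] If $x\notin N(P)$, it receives $\ell(R)$, where $R$ is its cluster.
\end{enumerate}
Each point lies in the territory of its label. Also, every point of $B_t\cap P$ of color $1$ or $2$ sees its own label.

\paragraph{Checking the edges.} Every edge of $F$ has a highest bag that contains both ends, and one end is labeled at that node. So it suffices to verify~\eqref{eq:proper} for edges $xy$ with $x,y\in B_t$ and at least one end in $Y$. Recall that $A_t\subseteq P$.

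Suppose first that $x,y\in P$ have the same color. One of them was labeled by (a), so this color is $1$ or $2$, and both see their own labels. Their heights have the same parity and differ by at most $1$, so they are equal. Hence $x$ and $y$ see the label of the same terrace.

Suppose next that $x\in P$ and $y\notin P$. Then $y$ has color $2$, by (b). The point $x$ has height $1$ and sees a label of color $1$, so it does not have color $2$.

Finally, suppose that $x,y\notin P$ have the same color. If both were labeled by (b), they lie in the same component $Q$. If both were labeled by (c), they lie in the same cluster. If $x\in Q$ was labeled by (b) and $y\in R$ by (c), then $R$ has color $2$ and is within distance $1$ of $Q$, so $\ell(Q)=\ell(R)$.

\paragraph{Passing a terrain to a child.} Let $t'$ be a child of $t$, and let $S=A_{t'}\subseteq B_t$. Let $S_2$ be the set of points of color $2$ in $S\setminus N(P)$, and put
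\[
P_2=N(P)\cup S_2,\qquad P_1=N(P_2)\cup S.
\]
As $S$ is $w$-small, $\|P_2\|\le38w$ and $\|P_1\|\le3\cdot38w+2w=116w$. Define $\varphi'$ to be $\varphi+2$ on $P$, to be $2$ on $P_2\setminus P$, to be $1$ on $P_1\setminus P_2$, and to be $0$ elsewhere. Heights of neighbors differ by at most $1$, because $N(P)\subseteq P_2$, $N(P_2)\subseteq P_1$, and $\varphi=1$ at every point of $P$ with a neighbor outside $P$. We label the terraces of $\varphi'$ according to their level.
\begin{itemize}
\item For $i\ge1$, the terraces of level $i+2$ are the terraces of $\varphi$ of level $i$. They keep their labels.
\item A terrace $K$ of level $2$ is a component of $P_2$, so $\diam K<38w$. If $K$ misses $S_2$, it is a component of $N(P)$ and receives $\ell(K)$. Otherwise $K\cap S_2$ lies in a single cluster $R$ of color $2$, and $K$ receives $\ell(R)$. In this case every component $Q$ of $N(P)$ inside $K$ has a neighbor in $K\setminus Q$. That neighbor lies in $K\cap S_2$, so $\ell(Q)=\ell(R)$.
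\item A terrace $K$ of level $1$ is a component of $P_1$, so $\diam K<116w$. It meets at most one cluster $R$ of color $1$. It receives $\ell(R)$ if there is such a cluster, and the label with color $1$ and territory $K$ otherwise.
\end{itemize}
By these diameter bounds, each terrace lies in the territory of its label. So we have defined a terrain, and its support $P_1$ contains $S$.

Let $x\in S$ have color $1$ or $2$. If $x\in P$, it sees the same label as under $\varphi$, which is its own. If $x\in N(P)\setminus P$ or $x\in S_2$, it has height $2$ and sees its own label by the second rule. Otherwise $x$ has color $1$ and was labeled by (c). It then has height $1$ and sees its own label by the third rule. Thus the new terrain fits $A_{t'}$, and the invariant is maintained.
\end{proof}

We use Theorem~\ref{thm:glue} through two consequences. The first concerns bags that are covered by a few sets of small diameter. Qualitative statements of this kind appear in~\cite{DN22}.

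\begin{corollary}[Small Bags]\label{cor:small}
Let $(B_t)$ be a tree decomposition of $G$, let $X\subseteq V(G)$, and let $r>0$. Suppose that each set $B_t\cap N_r(X)$ is a union of at most $m$ sets of diameter at most $3r$, where $m\ge1$. Then $X$ has an $(r,1205mr)$-coloring with two colors.
\end{corollary}

\begin{proof}
Take $F$ and $(B_t^+)$ from Lemma~\ref{lm:thick}, and use $5r$ as the unit of length. Every bag $B_t^+$ is then $m$-small. Add a root with an empty bag. Subdivide the edge from each node $t$ to its parent, inserting bags that grow from the adhesion set to $B_t^+$ by one cell at a time. In the new decomposition, every adhesion set is $m$-small, and the part of each bag outside its parent's bag lies in one cell. Theorem~\ref{thm:glue} applies with $k=2$, $w=m$, and $D=1$. It gives diameter at most $241m$ units, that is, $1205mr$.
\end{proof}

\begin{corollary}[Small Adhesion]\label{cor:adh}
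Let $k,q,c\ge1$. Suppose that $G$ has a tree decomposition of adhesion at most $q$ in which every bag, with the metric of $G$, has the $k$-dimensional control function $cr$. Then $G$ has the $k$-dimensional control function $724qc\cdot r$.
\end{corollary}

\begin{proof}
Fix $r>0$, apply Lemma~\ref{lm:thick} with $X=V(G)$, and root the tree. Every new adhesion set is a union of at most $q$ sets of diameter at most $2r$. Take a $(242qr,242qcr)$-coloring of $B_t$ with $k+1$ colors, and give each point of $B_t^+$ the color of a nearest point of $B_t$. Moving to that nearest point changes distances by at most $2r$, so this is a $(240qr,242qcr+2r)$-coloring of $B_t^+$. Theorem~\ref{thm:glue}, with unit of length $2r$ and $w=q$, gives a coloring of $G$ whose monochromatic $r$-components have diameter at most $242qcr+2r+480qr\le724qcr$.
\end{proof}

\section{Tree Cover Construction}

It remains to color the torsos in Theorem~\ref{thm:gsw} with polynomial control. We cut an almost-embeddable graph into bands, color each band by Corollary~\ref{cor:small}, and join the bands using a third color. The first lemma is a weighted version of a construction of Eppstein~\cite{Epp00} and of Dujmovi\'c, Morin, and Wood~\cite{DMW17}. Given a function $u$ on the vertices, call a set \emph{vertical} if $\delta(x,y)=|u(x)-u(y)|$ for all its points $x,y$.

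\begin{lemma}[Vertical Bags]\label{lm:vertical}
Let $\Gamma$ be $q$-almost-embeddable with no apices, where $q\ge1$. Then there are a $1$-Lipschitz function $u:V(\Gamma)\to\mathbb R_{\ge0}$ and a tree decomposition of $\Gamma$ in which every bag is a union of $O(q^3)$ vertical sets.
\end{lemma}

\begin{proof}
Let $R$ be the set of all vortex vertices. A connected component of $\Gamma$ that misses $R$ can be treated separately, as a graph with no vortices in which $R$ is one arbitrary vertex. So assume that every vertex has a path to $R$. Let $u(x)=\delta(x,R)$, and fix a forest of shortest paths to $R$. Its edges belong to $G_0$. The forest path from a vertex to $R$ is vertical and contains exactly one vertex of $R$. Call it a \emph{vertical path}.

\paragraph{A spanning tree.} In the $i$th disc, draw the path $x_{i,1}\cdots x_{i,n_i}$ and a new vertex $z_i$ adjacent to all its vertices. The shortest-path forest on $V(G_0)$ and the stars at the vertices $z_i$ together form a forest $\Phi$ with at most $q$ components. Add vertices and edges, allowing parallel edges, to obtain a triangulation $\Delta$ of the surface. Extend $\Phi$ to a spanning tree $T$ of $\Delta$, and root $T$ arbitrarily. A path of $T$ meets each component of $\Phi$ in a subpath, whose vertices in $G_0$ lie on at most two vertical paths. So the vertices of $G_0$ on any path of $T$ are covered by $2q$ vertical paths.

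\paragraph{Decomposing the triangulation.} The duals of the edges outside $T$ form a connected graph on the faces of $\Delta$. Let $T^*$ be a spanning tree of this graph. By Euler's formula, at most $q$ edges of $\Delta$ are used by neither $T$ nor $T^*$. Call them \emph{leftover} edges. The bag of a face $f$ consists of the paths in $T$ from the root to the three corners of $f$ and to the ends of all leftover edges.

These bags form a tree decomposition of $\Delta$ indexed by $T^*$. Every edge lies in the bag of an incident face. For a vertex $v$, let $T_v$ be the subtree of $T$ rooted at $v$. If $v$ is the root, or if $T_v$ contains an end of a leftover edge, then $v$ is in every bag. Otherwise $v$ is in the bags of exactly those faces that have a corner in $T_v$. A closed walk around $T_v$ visits exactly these faces. It crosses the edge from $v$ to its parent once, and each of its other steps is an edge of $T^*$. So these faces induce a connected subgraph of $T^*$.

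\paragraph{Adding the vortices.} Delete from the bags all vertices outside $G_0$. Each bag is now covered by $2q(2q+3)$ vertical paths, so it contains at most that many vertices $x_{i,j}$. For each of these vertices, add $W_{i,j}$ to the bag. Every vortex edge now lies in a bag. For a vertex $v$ of $G_i$, the indices $j$ with $v\in W_{i,j}$ form an interval, and the corresponding vertices $x_{i,j}$ form a path in $\Delta$. Hence the bags containing $v$ form a subtree. Single vertices are vertical, so each bag is a union of at most $2q(2q+3)(q+2)$ vertical sets.
\end{proof}

Joining bands is an instance of the Hurewicz-type argument of Brodskiy, Dydak, Levin, and Mitra~\cite{BDLM08}, which was applied to graphs in~\cite{BBE+24,JL22}. We give a proof in order to track the constants.

\begin{lemma}[Almost-Embeddable Graphs]\label{lm:almost}
Every $q$-almost-embeddable graph $\Gamma$ has a $2$-dimensional control function $O(q^7)\cdot r$.
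\end{lemma}

\begin{proof}
Fix $r>0$. We first assume that there are no apices, and take $u$ from Lemma~\ref{lm:vertical}.

\paragraph{Coloring a band.} Let $X_j=\{x:jr\le u(x)<(j+1)r\}$, and let $\rho\ge r$. The values of $u$ on $N_\rho(X_j)$ lie in an interval of length $3\rho$. So a vertical set meets $N_\rho(X_j)$ in a set of diameter at most $3\rho$. By Corollary~\ref{cor:small}, the band $X_j$ has a $(\rho,a\rho)$-coloring with two colors, where $a=O(q^3)$ does not depend on $j$ or $\rho$.

\paragraph{Joining the bands.} Color $X_j$ in this way with the two colors of $\{0,1,2\}$ other than $j\bmod3$. Use $\rho=r$ for even $j$, and $\rho=(a+2)r$ for odd $j$. A step of an $r$-chain changes the index of the band by at most $1$, and each color is absent from every third band. So a monochromatic $r$-component $K$ lies in two consecutive bands, one even and one odd.

The ends of an $r$-chain of $K$ that stays in the even band are at distance at most $ar$. Therefore consecutive visits of an $r$-chain of $K$ to the odd band are at distance at most $(a+2)r$. It follows that the part of $K$ in the odd band has diameter at most $a(a+2)r$. If that part is nonempty, every point of $K$ is within $(a+1)r$ of it. In either case $\diam K\le br$, where $b=a^2+4a+2=O(q^6)$.

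\paragraph{Adding the apices.} Now let $A$ be the set of apices, and let $Z=N_r(A)$ in $\Gamma$. Color the vertices outside $Z$ according to an $(r,br)$-coloring of $\Gamma-A$, and give color $0$ to all of $Z$. A path of length at most $r$ between vertices outside $Z$ avoids $A$. So the ends of a monochromatic $r$-chain outside $Z$ are at distance at most $br$. In an arbitrary monochromatic $r$-chain, whenever we reach a ball $\ball[z,r]$ with $z\in A$, we skip to the last point of the chain in that ball. Each ball is used at most once, so the ends of the chain are at distance at most $(q+1)br+4qr=O(q^7)\cdot r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
If $G$ has treewidth at most $w$, Corollary~\ref{cor:small} with $X=V(G)$ and $m=w+1$ gives the $1$-dimensional control function $1205(w+1)r$.

Let $G$ be $K_h$-minor-free, and take the tree decomposition of Theorem~\ref{thm:gsw}. Give each edge $xy$ of each torso the length $\delta_G(x,y)$. A shortest path of $G$ between two vertices of $B_t$ splits into edges of $G[B_t]$ and subpaths with both ends in one adhesion set at $t$. Hence the metric of the torso is the restriction of $\delta_G$ to $B_t$. By Lemma~\ref{lm:almost} and Corollary~\ref{cor:adh}, $G$ has a $2$-dimensional control function $O(q^8)\cdot r=h^{O(1)}\cdot r$.

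For the lower bounds, let $Q_{n,d}$ be the graph on $[n]^d$ in which points at $\ell_\infty$-distance $1$ are joined by edges of length $1$. By the $d$-dimensional Hex theorem~\cite{Gal79}, every $d$-coloring of $Q_{n,d}$ has a monochromatic path between two opposite faces. So every $(d-1)$-dimensional control function of $Q_{n,d}$ has $f(1)\ge n-1$. The graph $Q_{n,2}$ has treewidth at most $n+1$, which gives $f(1)=\Omega(w)$. The graph $Q_{n,3}$ has fewer than $13n^3$ edges, so it is $K_h$-minor-free when $13n^3\le\binom h2$. This gives $f(1)=\Omega(h^{2/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lm:trees} to the control functions of Theorem~\ref{thm:control}. For treewidth $w$, we obtain two trees with stretch $O(w^2)$. For $K_h$-minor-free graphs, we obtain three trees with stretch $O(q^{16})=h^{O(1)}$.
\end{proof}

\end{document}
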